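\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\rh}{\mathrm{h}}
\newcommand{\rv}{\mathrm{v}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Vortex sheets with horizontal viscosity]
{Global existence and uniqueness of vortex sheets for the 2-D Navier-Stokes equations with only horizontal viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

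\begin{abstract}
We solve the vortex sheet problem for the incompressible Navier-Stokes equations on $\R^2$ with viscosity in a single direction. If the initial vorticity is a finite measure of any sign and the energy is locally finite, we construct a global solution whose velocity is bounded at positive times. If in addition $|\om_0|\in H^{-1}$, this solution is the only weak solution in $L^2_{\loc}(\R^+;L^\infty)$, and it is the limit of the viscous flows as the vertical viscosity tends to zero. The condition holds for all sheets of distinguished sign, for sheets on Lipschitz arcs with $L^q$ strength of any sign, and for vorticities in $L^1\cap L^q$, whenever $q>1$. No smallness is needed, and the velocity may be discontinuous in the inviscid direction. The proof removes the pressure by a corrector and estimates the difference of two solutions in $L^p$ as $p$ decreases to $1$.
\end{abstract}

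\maketitle

\section{Introduction}

In large-scale geophysical flows, the horizontal eddy viscosity is much larger than the vertical one \cite{CDGG,Ped}. In two space dimensions, this leads to the system
\begin{equation}\label{NSe}
(\mathrm{NS}_\ep)\quad
\begin{cases}
\pa_tu+u\cdot\na u-\pa_1^2u-\ep\pa_2^2u+\na\Pi=0, & (t,x)\in\R^+\times\R^2,\\
\dv u=0,\\
u|_{t=0}=u_0,
\end{cases}
\end{equation}
for the velocity $u=(u^1,u^2)$ and the pressure $\Pi$, with $0<\ep\le1$. Our subject is the limiting system
\begin{equation}\label{HNS}
(\mathrm{HNS})\quad
\begin{cases}
\pa_tu+u\cdot\na u-\pa_1^2u+\na\Pi=0, & (t,x)\in\R^+\times\R^2,\\
\dv u=0,\\
u|_{t=0}=u_0,
\end{cases}
\end{equation}
when the vorticity $\om\eqdef\pa_1u^2-\pa_2u^1$ is initially only a measure. The model case is a vortex sheet, that is, a velocity whose tangential component jumps across a curve.

Both systems are invariant under $u(t,x)\mapsto\lambda u(\lambda^2t,\lambda x)$. This transformation preserves the kinetic energy and the total variation of $\om$, so vortex sheets are critical data.

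For the Euler equations, the weak formulation of the vortex sheet problem is due to DiPerna and Majda \cite{DM}, and Delort \cite{Del} proved global existence when the singular part of the vorticity has a sign. Admissible weak solutions starting from a sheet need not be unique, as shown by Sz\'ekelyhidi \cite{Sze} and by Mengual and Sz\'ekelyhidi \cite{MS}. With full viscosity the situation is different. Giga, Miyakawa and Osada \cite{GMO} constructed a global solution for every finite measure and proved uniqueness when the atomic part is small (see also Kato \cite{Kato}). Gallagher and Gallay \cite{GG} removed this restriction. These works rely on smoothing in both variables.

The system \eqref{HNS} lies between these two cases. Its global well-posedness in $H^1$ is contained in the work of Danchin and Paicu \cite{DP}. Liang, Zhang and Zhu \cite{LZZ} only require $u_0,\pa_2u_0\in L^2$, and Cao and Guo \cite{CG} obtained a result of this type in a channel. Demmel and Wiedemann \cite{DW} recently proved the energy equality for finite energy weak solutions, together with a weak-strong uniqueness theorem. In three dimensions, the classical uniqueness theorems require more than half a vertical derivative in $L^2$ (Iftimie \cite{Ift}), or half a derivative in a Besov sense (Paicu \cite{Pai}).

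These well-posedness classes consist of functions that are continuous in the inviscid variable. By contrast, a velocity that jumps across a non-vertical curve does not even belong to $L^2(\R_{x_1};H^{\frac12}(\R_{x_2}))$. To our knowledge, it has remained open whether viscosity in one direction determines the evolution of a vortex sheet. We prove that it does, including for sheets that are parallel to the viscous direction and hence are not thickened by $e^{t\pa_1^2}$.

\medskip
\noindent\textbf{Main results.}

To allow for nonzero circulation, we fix as in \cite{DM} a field $\sigma$ which is the Biot--Savart velocity of a radial function in $C_c^\infty(\R^2)$, possibly zero. Then $|\na^k\sigma|\lesssim\langle x\rangle^{-1-k}$ and $\sigma\cdot\na\sigma$ is a gradient. The initial data will satisfy
\begin{equation}\label{data}
u_0-\sigma\in L^2(\R^2),\qquad \dv u_0=0,\qquad \om_0\ \text{is a finite signed measure}.
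\end{equation}
For a suitable $\sigma$, this holds for the velocity generated by any compactly supported measure in $H^{-1}$.

A \emph{weak solution} of \eqref{HNS} on $[0,T]$ is a solenoidal field with
\[
u-\sigma\in C_{\mathrm w}([0,T];L^2),\qquad \pa_1u\in L^2_T(L^2),\qquad u(0)=u_0,
\]
which satisfies the momentum equation against solenoidal test functions. We write $u^\ep$ for the Leray solution of \eqref{NSe}, namely its unique solution with $u^\ep-\sigma\in L^\infty_T(L^2)\cap L^2_T(H^1)$ for all $T$. For a measure $\mu$, we set
\[
\|\mu\|_{\TV}\eqdef|\mu|(\R^2),\qquad
\|\mu\|_{\cM}\eqdef\sup_{x\in\R^2,\ r>0}\frac{|\mu|(B(x,r))}{r}.
\]
The concentration of $\om_0$ is measured by $\kappa(r)\eqdef\sup_x|\om_0|(B(x,r))$ and by
\begin{equation}\label{beta}
\beta(\ell)\eqdef\sup_{y\in\R^2}\int_{\R^2}\Bigl(1+\frac{|x-y|}{\ell}\Bigr)^{-\frac12}d|\om_0|(x),
\qquad \alpha(t)\eqdef\frac{\beta(\sqrt t)}{\sqrt t}.
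\end{equation}

The first theorem gives existence and smoothing for all data satisfying \eqref{data}.

\begin{thm}\label{thm1}
Let $u_0$ satisfy \eqref{data}. Then \eqref{HNS} has a global weak solution such that, for $0<t\le T<\infty$,
\begin{equation}\label{main-est}
\|\om(t)\|_{\TV}\le\|\om_0\|_{\TV},\qquad
\|u(t)\|_{L^\infty}+\|\om(t)\|_{\cM}\le C_T\,\alpha(t),
\end{equation}
where $C_T$ depends only on $T$, $\sigma$ and $u_0$. The solutions $u^\ep$ satisfy \eqref{main-est} uniformly in $\ep\in\,]0,1]$.
\end{thm}

The second theorem is the main result of the paper.

\begin{thm}\label{thm2}
Let $u_0$ satisfy \eqref{data}. Assume that $|\om_0|\in H^{-1}(\R^2)$, or more generally that
\begin{equation}\label{Dini}
\int_0^1\kappa(r)^2\,\frac{dr}{r}<\infty.
\end{equation}
Then for every $T>0$, the system \eqref{HNS} has exactly one weak solution $u$ on $[0,T]$ that belongs to $L^2_T(L^\infty)$. It satisfies \eqref{main-est}, and
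\[
u^\ep\longrightarrow u\quad\text{in}\quad C([0,T];L^1_{\loc})\cap L^2_T(L^2_{\loc})\quad\text{as }\ep\to0.
\]
\end{thm}

\begin{rmk}\label{rmk1}
Among the data \eqref{data}, Theorem \ref{thm2} covers the following classes, for any $q>1$ and with no restriction on size.
\begin{itemize}
\item Delort's class: $\om_0=\mu+g$, with $\mu$ a measure of one sign and $g\in L^1\cap L^q$. Indeed, $\om_0$, $g$ and $|g|$ belong to $H^{-1}$, hence so do $|\mu|$ and $|\om_0|\le|\mu|+|g|$. In particular, all vorticities in $L^1\cap L^q$ are allowed.
\item Differences of two finite nonnegative measures in $H^{-1}$.
\item Sheets $\om_0=\gamma\,\mathcal H^1|_\Gamma$, where $\mathcal H^1(\Gamma\cap B(x,r))\lesssim r$ and $\gamma\in(L^1\cap L^q)(\Gamma)$ has any sign. Here $\kappa(r)\lesssim r^{1-\frac1q}$. Corners, end points and self-intersections are allowed.
\end{itemize}
\end{rmk}

\begin{rmk}
We do not prove uniqueness for the signed measures in \eqref{data} that violate \eqref{Dini}, nor among weak solutions outside the scaling-invariant class $L^2_T(L^\infty)$.
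\end{rmk}

\medskip
\noindent\textbf{Challenges and methodology.}

Let $(w,z)$ be the difference of two solutions $u$ and $\bar u$. The equation for $w$ contains the term $z\,\pa_2\bar u^1$, which is a measure. Since the dissipation gives no control of $\pa_2w$, this term cannot be tested against $w$, and the energy method fails. It can be tested against bounded functions, and a trace inequality of Meyers and Ziemer \cite{MZ} bounds its singular part by $\|\bar\om\|_{\cM}\|\na z\|_{L^1}$. As $\pa_2z=-\pa_1w$, only horizontal derivatives appear in this bound. However, an $L^1$ estimate of $w$ produces no dissipation to absorb them.

We therefore work in $L^p$ with $p=1+1/L$. The dissipation then carries a factor $1/L$, so the growth rate is of order $L$. The mismatch between $L^1$ and $L^p$ is harmless as long as the difference has size at least $e^{-L}$. This gives a bound $e^{-L}e^{CL\int_0^ta^2}$ with $a\in L^2_T$, which tends to zero as $L\to\infty$ if $t$ is small. The final step is that of Yudovich \cite{Yud}, used here at the opposite end of the Lebesgue scale.

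For this to work, the pressure must not cost more than one power of $L$. We subtract from $w$ a corrector that absorbs the nonlocal part of $\pa_1\Pi$. The operators that remain are of the form $\pa_1\pa_i\pa_j\Delta^{-1}e^{t\pa_1^2}$, and their kernels are integrable. The same corrector propagates the $L^\infty$ bound for all time. Near $t=0$, that bound comes from the vertical integrals of $|\om|$, which are controlled by a one-dimensional heat equation. The gain of vertical regularity for the pressure from one-directional dissipation, and the resulting $L^q$ bounds, are known from the work of Cao and Wu \cite{CW}; see also Li and Ye \cite{LY}. Proposition \ref{prop-L4} below is an estimate of that kind.

\medskip
\noindent\textbf{Notations.} We write $a\lesssim b$ for $a\le Cb$, where the dependence of $C$ is specified in each part, and $L^q_T(X)$ for $L^q(]0,T[;X)$. The indices $\rh$ and $\rv$ refer to $x_1$ and $x_2$. In a mixed norm such as $L^2_\rh(L^\infty_\rv)$, the inner norm is taken first. We set $\na^\perp=(-\pa_2,\pa_1)$, $\langle x\rangle=(1+|x|^2)^{\frac12}$ and, for $\ep\in[0,1]$,
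\begin{gather*}
\Delta_\ep\eqdef\pa_1^2+\ep\pa_2^2,\qquad S_\ep(t)\eqdef e^{t\Delta_\ep},\\
\cI g(t)\eqdef\int_0^tS_\ep(t-s)g(s)\,ds,\qquad \cR_{ij}\eqdef\pa_i\pa_j\Delta^{-1}.
\end{gather*}
Note that $\cR_{11}+\cR_{22}=\mathrm{Id}$. Finally, $\mathbb P$ is the Leray projector and $(\rho_h)_{0<h\le1}$ is a standard nonnegative mollifier on $\R^2$.

\section{The global existence for the system (HNS)}\label{sect2}

In this section $0<\ep\le1$, and $u$ is the solution of \eqref{NSe} with initial datum $\rho_h*u_0$. By the classical theory \cite[Chapter 3]{MB}, it is global and $u-\sigma\in C([0,\infty[;H^k)$ for all $k$. All estimates below are uniform in $\ep$ and $h$.

Let $\mu\ge0$ be the solution of
\begin{equation}\label{mu}
\pa_t\mu+\dv(u\mu)-\Delta_\ep\mu=0,\qquad \mu|_{t=0}=\rho_h*|\om_0|.
\end{equation}
Since $\om$ solves the same equation, the comparison principle and the Biot--Savart law give
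\begin{equation}\label{mass}
|\om|\le\mu,\qquad \|\mu(t)\|_{L^1}=\|\om_0\|_{\TV},\qquad u=\na^\perp\Delta^{-1}\om.
\end{equation}
It follows from \eqref{beta} that $\beta$ is nondecreasing, and that
\begin{equation}\label{beta2}
\beta(\lambda\ell)\le\lambda^{\frac12}\beta(\ell)\quad\text{for }\lambda\ge1,\qquad
\beta(\ell)\lesssim\sum_{k\ge0}2^{-\frac k2}\kappa(2^k\ell).
\end{equation}

\subsection{Time-weighted estimates of $\om$ and $u$}

In this subsection we assume that
\begin{equation}\label{boot}
\sqrt s\,\|u(s)\|_{L^\infty}\le K\quad\text{for }0<s\le T,
\end{equation}
and the implicit constants depend only on $K$.

\begin{prop}[Morrey estimate of $\om$]\label{prop-om}
Under \eqref{boot}, for $0<t\le T$ and $y\in\R^2$, we have
\begin{gather}
\int_{B(y,r)}\mu(t,x)\,dx\lesssim\beta(r)\quad\text{for }r\ge\sqrt t,\label{om1}\\
\int_{|x_2-y_2|\le\sqrt t}\mu(t,y_1,x_2)\,dx_2\lesssim\alpha(t),\qquad \|\om(t)\|_{\cM}\lesssim\alpha(t).\label{om2}
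\end{gather}
\end{prop}

\begin{proof}
Let $\ell\ge\sqrt t$ and $\chi(x)\eqdef\exp(-\langle(x-y)/\ell\rangle)$, so that $|\na^k\chi|\lesssim\ell^{-k}\chi$. By \eqref{mu} and \eqref{boot},
\[
\frac d{ds}\int\chi\mu\,dx=\int(\Delta_\ep\chi+u\cdot\na\chi)\mu\,dx\lesssim\Bigl(\frac1{\ell^2}+\frac1{\ell\sqrt s}\Bigr)\int\chi\mu\,dx.
\]
Gronwall's inequality gives $\int\chi\mu(s)\,dx\lesssim\beta(\ell)$ for $s\le t$. Taking $\ell=r$ proves \eqref{om1}.

Now take $\ell=\sqrt t$ and $m(s,x_1)\eqdef\int_\R\chi\mu\,dx_2$. Then $\|m(s)\|_{L^1}\lesssim\beta(\ell)$ for $s\le t$, and
\begin{gather*}
\pa_sm-\pa_1^2m=\pa_1F_1+F_2,\\
F_1=-\int_\R(2\pa_1\chi+u^1\chi)\mu\,dx_2,\qquad F_2=\int_\R(\Delta_\ep\chi+u\cdot\na\chi)\mu\,dx_2.
\end{gather*}
On $[t/4,t]$ we have $|F_1|\lesssim t^{-\frac12}m$ and $|F_2|\lesssim t^{-1}m$. In one dimension, $e^{\tau\pa_1^2}$ and $\pa_1e^{\tau\pa_1^2}$ map $L^1$ to $L^2$, and $L^2$ to $L^\infty$, with norms $O(\tau^{-\frac14})$ and $O(\tau^{-\frac34})$ respectively. Duhamel's formula, started first at $t/4$ and then at $t/2$, thus yields
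\[
\sup_{s\in[t/2,t]}\|m(s)\|_{L^2}\lesssim t^{-\frac14}\beta(\ell),\qquad
\|m(t)\|_{L^\infty}\lesssim t^{-\frac14}\sup_{s\in[t/2,t]}\|m(s)\|_{L^2}\lesssim\alpha(t).
\]
This is the first inequality in \eqref{om2}. It shows that balls of radius $r\le\sqrt t$ have mass $O(r\alpha(t))$. For $r\ge\sqrt t$, the same bound follows from \eqref{om1} and \eqref{beta2}.
\end{proof}

\begin{prop}[Time-weighted $L^\infty$ estimate of $u$]\label{prop-short}
Under \eqref{boot}, we have $\|u(t)\|_{L^\infty}\lesssim\alpha(t)$ for $0<t\le T$.
\end{prop}

\begin{proof}
Let $\ell=\sqrt t$, and define the vertical average
\[
Ag(x)\eqdef\frac1\ell\int_0^\infty e^{-r/\ell}g(x_1,x_2+r)\,dr,\qquad\text{so that}\quad g=Ag-\ell A\pa_2g.
\]
Since $\pa_2u^1=\pa_1u^2-\om$, we get from \eqref{mass} that
\begin{equation}\label{rep}
u^1=\ell A\om-A\pa_2\Delta^{-1}\om-\ell A\cR_{11}\om,\qquad u^2=\pa_1\Delta^{-1}\om.
\end{equation}
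Put $g_j\eqdef u^j\om$. For $s\in[t/2,t]$, \eqref{om2} and \eqref{boot} imply
\begin{equation}\label{gj}
\|\ell A\om(s)\|_{L^\infty}\lesssim\alpha(t),\qquad
\|g_j(s)\|_{\cM}+\|\ell Ag_j(s)\|_{L^\infty}\lesssim t^{-\frac12}\alpha(t).
\end{equation}
This controls the first term in \eqref{rep}. In the other three terms, we substitute
\[
\om(t)=S_\ep(t/2)\om(t/2)-\sum_{j=1}^2\int_{t/2}^tS_\ep(t-s)\pa_jg_j(s)\,ds.
\]

\noindent\textbf{$\bullet$ The linear part.}
The operator $A$ is a contraction on $L^\infty$. By \eqref{K1}, \eqref{om1} and \eqref{beta2}, the contribution of $S_\ep(t/2)\om(t/2)$ is bounded by a constant times
\[
\sup_y\int\frac{\mu(t/2,x)}{\ell+|x-y|}\,dx\lesssim\sum_{k\ge0}\frac{\beta(2^k\ell)}{2^k\ell}\lesssim\alpha(t).
\]

\noindent\textbf{$\bullet$ The nonlinear part.}
Let $\tau=t-s$. Since $\cR_{22}=\mathrm{Id}-\cR_{11}$, the integrands are linear combinations of
\[
\cR_{1i}S_\ep(\tau)g_j,\qquad A\cR_{1i}S_\ep(\tau)g_j,\qquad
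\pa_1\cR_{1j}S_\ep(\tau)(\ell Ag_j),\qquad S_\ep(\tau)Ag_2.
\]
By \eqref{K2}, \eqref{K3} and \eqref{gj}, the first three are $O(\tau^{-\frac12}t^{-\frac12}\alpha(t))$ in $L^\infty$, and the last one is $O(t^{-1}\alpha(t))$. Their integrals over $[t/2,t]$ are therefore $O(\alpha(t))$.
\end{proof}

\subsection{Estimate of $\|u\|_{L^\infty_T(L^\infty)}$ for bounded data}

We first isolate the nonlocal part of the pressure. For a symmetric matrix field $B$, set
\begin{equation}\label{PQ}
\begin{gathered}
P\eqdef\cR_{11}(B_{11}-B_{22})+2\cR_{12}B_{12},\qquad
Q\eqdef\cR_{12}(B_{11}-B_{22})-2\cR_{11}B_{12},\\
\phi\eqdef\cI\pa_1P.
\end{gathered}
\end{equation}

\begin{lem}\label{lem-corr}
Let $\ep\in[0,1]$ and $B\in L^2_T(L^2)$. Let $v\in C_{\mathrm w}([0,T];L^2+L^4)$ solve $\pa_tv-\Delta_\ep v+\mathbb P\dv B=0$. Then the associated pressure is $-B_{22}-P$, and
\begin{gather}
(\pa_t-\Delta_\ep)(v^1-\phi)+\pa_1B_{11}+\pa_2B_{12}=\pa_1B_{22},\label{c1}\\
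v^2=S_\ep(t)v^2(0)+\cI\pa_1(B_{12}+Q),\qquad
\na\phi=\cI\pa_1^2\,(P,\ Q+2B_{12}).\label{c2}
\end{gather}
\end{lem}

\begin{proof}
The pressure is $-\sum_{i,j}\cR_{ij}B_{ij}=-B_{22}-P$, which gives \eqref{c1}. Moreover,
\[
\pa_2P=\pa_1\bigl(\cR_{12}(B_{11}-B_{22})+2\cR_{22}B_{12}\bigr)=\pa_1(Q+2B_{12}).
\]
Hence $(\pa_t-\Delta_\ep)v^2=-\pa_1B_{12}+\pa_2P=\pa_1(B_{12}+Q)$, and \eqref{c2} follows.
\end{proof}

By Plancherel's theorem, we also have
\begin{equation}\label{maxreg}
\begin{gathered}
\|(P,Q)\|_{L^2}\lesssim\|B\|_{L^2},\qquad \|\na(P,Q)\|_{L^2}\lesssim\|\pa_1B\|_{L^2},\\
\|\cI\pa_1g\|_{L^\infty_T(L^2)}+\|\cI\pa_1^2g\|_{L^2_T(L^2)}\lesssim\|g\|_{L^2_T(L^2)}.
\end{gathered}
\end{equation}
We shall repeatedly use the elementary inequalities
\begin{equation}\label{1D}
\begin{gathered}
\|g\|^2_{L^2_\rv(L^\infty_\rh)}\le2\|g\|_{L^2}\|\pa_1g\|_{L^2},\\
\|g\|^2_{L^\infty_\rv(L^2_\rh)}\le\|g\|^2_{L^2_\rh(L^\infty_\rv)}\le2\|g\|_{L^2}\|\pa_2g\|_{L^2}.
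\end{gathered}
\end{equation}

In the next two propositions, $u$ is any solution of \eqref{NSe} with $u-\sigma\in C([0,T];H^k)$ for all $k$, and $B=u\otimes u$. The constants depend only on $\sigma$ and on upper bounds for $T$, $\|u(0)-\sigma\|_{L^2}$ and $\|u(0)\|_{L^\infty}$. We put
\[
D(t)\eqdef\bigl\||u(t)|\,|\pa_1u(t)|\bigr\|_{L^2}.
\]

\begin{prop}[$L^2$ and $L^4$ estimates of $u$]\label{prop-L4}
We have
\begin{gather}
\|u-\sigma\|_{L^\infty_T(L^2)}+\|(\pa_1u,\sqrt\ep\,\pa_2u)\|_{L^2_T(L^2)}\le C,\label{energy}\\
\|u\|_{L^\infty_T(L^4)}+\|D\|_{L^2_T}\le C.\label{L4}
\end{gather}
The constant in \eqref{energy} does not depend on $\|u(0)\|_{L^\infty}$.
\end{prop}

\begin{proof}
Since $\sigma\cdot\na\sigma$ is a gradient, the field $v=u-\sigma$ satisfies
\[
\frac12\frac d{dt}\|v\|_{L^2}^2+\|(\pa_1v,\sqrt\ep\,\pa_2v)\|_{L^2}^2
\le\|\na\sigma\|_{L^\infty}\|v\|_{L^2}^2+\|\Delta_\ep\sigma\|_{L^2}\|v\|_{L^2},
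\]
which implies \eqref{energy}. Let $E\eqdef1+\|\pa_1u\|_{L^2}$. By \eqref{1D}, the relation $\pa_2v^2=-\pa_1v^1$ and the decay of $\sigma$,
\[
\|u\|^2_{L^2_\rv(L^\infty_\rh)}+\|u^2\|^2_{L^\infty_\rv(L^2_\rh)}\lesssim E.
\]
As $\na B_{22}=2u^2(\pa_1u^2,-\pa_1u^1)$, Lemma \ref{lem-corr} and \eqref{maxreg} give $\|\Pi\|_{L^2}\lesssim\|u\|_{L^4}^2$ and $\|\na\Pi\|_{L^2}\lesssim D$. Hence, by \eqref{1D},
\[
\|\Pi\|^2_{L^\infty_\rv(L^2_\rh)}+\bigl\||u|^2\bigr\|^2_{L^2_\rv(L^\infty_\rh)}\lesssim\|u\|_{L^4}^2D.
\]
We test the momentum equation with $|u|^2u$, and integrate by parts in the term containing $\pa_1\Pi$. This gives
\begin{align*}
\frac14\frac d{dt}\|u\|_{L^4}^4+D^2
&\le3D\|\Pi\|_{L^\infty_\rv(L^2_\rh)}\|u\|_{L^2_\rv(L^\infty_\rh)}\\
&\qquad+\|\pa_2\Pi\|_{L^2}\|u^2\|_{L^\infty_\rv(L^2_\rh)}\bigl\||u|^2\bigr\|_{L^2_\rv(L^\infty_\rh)}\\
&\le CD^{\frac32}E^{\frac12}\|u\|_{L^4}\le\frac12D^2+CE^2\|u\|_{L^4}^4.
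\end{align*}
Gronwall's inequality and \eqref{energy} now yield \eqref{L4}.
\end{proof}

\begin{prop}[$L^\infty$ estimate of $u$]\label{prop-Linf}
We have $\|u\|_{L^\infty_T(L^\infty)}\le C$.
\end{prop}

\begin{proof}
Let $U(t)\eqdef e+\sup_{s\le t}\|u(s)\|_{L^\infty}$ and $U_T\eqdef U(T)<\infty$.

\smallskip
\noindent\textbf{$\bullet$ The estimate of $\phi$ and $u^2$.}
The definitions of $P$ and $Q$ involve only $\cR_{11}$ and $\cR_{12}$. Thus \eqref{K3}, \eqref{K4} and \eqref{L4} imply
\begin{equation}\label{phi-inf}
\|\phi(t)\|_{L^\infty}+\|\cI\pa_1Q(t)\|_{L^\infty}
\lesssim\int_0^T\min\bigl(\tau^{-1},\,\tau^{-\frac12}U_T^2\bigr)\,d\tau\lesssim\log U_T.
\end{equation}
Next, $\|\pa_1S_\ep(\tau)g\|_{L^\infty}\lesssim\tau^{-\frac58}\|g\|_{L^\infty_\rv(L^4_\rh)}$, and
\[
\|u^2\|^4_{L^\infty_\rv(L^4_\rh)}\le4\int|u^2|^3|\pa_1u^1|\,dx\le4\|u\|_{L^4}^2D\lesssim D.
\]
We apply these bounds to $B_{12}=u^1u^2$ in \eqref{c2}. Since $\tau^{-\frac58}\in L^{\frac43}_T$, we find
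\begin{equation}\label{u2-inf}
\|u^2(t)\|_{L^\infty}\lesssim\log U_T+\Bigl(\int_0^tU^4D\,ds\Bigr)^{\frac14}.
\end{equation}

\noindent\textbf{$\bullet$ A bound for the transport-diffusion equation.}
We claim that the solution of $(\pa_t+u\cdot\na-\Delta_\ep)\psi=g$ with $\psi(0)=0$ satisfies
\begin{equation}\label{dual}
\|\psi\|_{L^\infty_T(L^\infty)}\lesssim U_T^{\frac12}\,\|g\|_{L^2_T(L^2_\rh(L^\infty_\rv))}.
\end{equation}
Fix $t\le T$, and let $G$ solve $(\pa_s+u\cdot\na+\Delta_\ep)G=0$ on $[0,t]$, where $G(t)\in C_c^\infty$ is a probability density. Then $G(s)$ is a probability density for all $s\le t$. Its marginal $\widetilde G(\tau,x_1)\eqdef\int_\R G(t-\tau,x)\,dx_2$ satisfies
\[
\pa_\tau\widetilde G-\pa_1^2\widetilde G=\pa_1F\qquad\text{with}\quad\|F(\tau)\|_{L^1}\le U_T.
\]
Duhamel's formula on $[\tau-\theta,\tau]$, with $\theta=\min(\tau,U_T^{-2})$, gives
\[
\|\widetilde G(\tau)\|_{L^2}\lesssim\theta^{-\frac14}+U_T\theta^{\frac14}\lesssim\tau^{-\frac14}+U_T^{\frac12}.
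\]
On the other hand,
\[
\Bigl|\int\psi(t)G(t)\,dx\Bigr|=\Bigl|\int_0^t\!\!\int gG\,dx\,ds\Bigr|
\le\int_0^t\|g(s)\|_{L^2_\rh(L^\infty_\rv)}\|\widetilde G(t-s)\|_{L^2}\,ds.
\]
As $G(t)$ is arbitrary, \eqref{dual} follows.

\smallskip
\noindent\textbf{$\bullet$ The estimate of $u^1-\phi$.}
By \eqref{c1}, the function $f\eqdef u^1-\phi$ satisfies
\[
(\pa_t+u\cdot\na-\Delta_\ep)f=-u^1\pa_1\phi+u^2(2\pa_1u^2-\pa_2\phi).
\]
In view of \eqref{c2}, the local terms $\cI\pa_1^2B_{12}$ cancel in $2\pa_1u^2-\pa_2\phi$. Therefore
\[
(\pa_t+u\cdot\na-\Delta_\ep)f=2u^2\,\pa_1S_\ep(t)u^2(0)+u\cdot q,\qquad q\eqdef\cI\pa_1^2(-P,Q),
\]
and $\|q\|_{L^2_T(H^1)}\le C$ by \eqref{maxreg} and \eqref{L4}. Split $q=q^\flat+q^\sharp$, where $q^\flat$ contains the frequencies $|\xi|\le U_T^3$. The Cauchy--Schwarz inequality in $\xi$ and \eqref{1D} give
\[
\|q^\flat\|_{L^\infty}\lesssim(\log U_T)^{\frac12}\|q\|_{H^1},\qquad
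\|q^\sharp\|_{L^2_\rh(L^\infty_\rv)}\lesssim U_T^{-\frac32}\|q\|_{H^1}.
\]
By \eqref{dual}, the source $u\cdot q^\sharp$ contributes $O(1)$ to $f$. We use the maximum principle for the initial value and the other two sources, and obtain
\begin{equation}\label{f-inf}
\|f(t)\|_{L^\infty}\lesssim1+\int_0^tU(s)\bigl(s^{-\frac12}+(\log U_T)^{\frac12}\|q(s)\|_{H^1}\bigr)\,ds.
\end{equation}

\noindent\textbf{$\bullet$ Closing the estimate.}
Let $H(s)\eqdef s^{-\frac12}+D(s)+(\log U_T)^{\frac12}\|q(s)\|_{H^1}$, so that $\|H\|_{L^1_T}\lesssim(\log U_T)^{\frac12}$. By \eqref{phi-inf}, \eqref{u2-inf} and \eqref{f-inf},
\[
U(t)\le C\log U_T+C\int_0^tHU\,ds+C\Bigl(\int_0^tHU^4\,ds\Bigr)^{\frac14}.
\]
Hence $Y\eqdef\sup_{t\le T}U(t)\exp(-\lambda\int_0^tH\,ds)$ satisfies
\[
Y\le C\log U_T+C\bigl(\lambda^{-1}+\lambda^{-\frac14}\bigr)Y.
\]
For a large constant $\lambda$, the last term is absorbed. We conclude that
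\[
U_T\le C(\log U_T)\exp\bigl(C(\log U_T)^{\frac12}\bigr),
\]
which forces $U_T\le C$.
\end{proof}

\subsection{The proof of Theorem \ref{thm1}}\label{sub-exist}

\begin{proof}[Proof of Theorem \ref{thm1}]
Testing $\om_0$ against a cut-off function of $B(x,r)$ gives a quantity of order $\|u_0\|_{L^2(B(x,2r))}$, which tends to zero with $r$. So the finite measure $\om_0$ has no atoms, and consequently $\kappa(r)\to0$ as $r\to0$. By \eqref{beta2}, also $\beta(\ell)\to0$ as $\ell\to0$.

Let $C_1$ be the constant in Proposition \ref{prop-short} for $K=1$, and choose $T_0>0$ such that $C_1\beta(\sqrt{T_0})\le\frac12$. For the smooth solutions, the function $\sqrt t\,\|u(t)\|_{L^\infty}$ is continuous and vanishes at $t=0$. By Proposition \ref{prop-short}, as long as $t\le T_0$ and it has not exceeded $1$, it is at most $\frac12$. So \eqref{boot} holds on $]0,T_0]$ with $K=1$.

Together with \eqref{energy}, this bounds $u(T_0)-\sigma$ in $L^2\cap L^\infty$. We apply Proposition \ref{prop-Linf} from time $T_0$, and obtain \eqref{boot} on any interval $]0,T]$, with $K$ independent of $\ep$ and $h$. Then \eqref{mass} and Propositions \ref{prop-om} and \ref{prop-short} give \eqref{main-est} for the smooth solutions.

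The Biot--Savart operator maps bounded sets of measures into relatively compact subsets of $L^1_{\loc}$. By \eqref{energy} and the equation, $\pa_tu$ is bounded in $L^\infty_T(H^{-3})$. The Arzel\`a--Ascoli theorem therefore shows that the smooth solutions, for all $\ep$ and $h$, form a relatively compact set in $C([0,T];L^1_{\loc})$. By \eqref{main-est}, a sequence that converges in this space also converges in $L^2_{\loc}$ at each positive time. By \eqref{energy} and dominated convergence, it then converges in $L^2_T(L^2_{\loc})$. This allows us to pass to the limit in $u\otimes u$, and the bounds \eqref{main-est} and \eqref{energy} persist by lower semicontinuity.

Letting $h\to0$ with $\ep$ fixed, we obtain the Leray solution $u^\ep$, which thus satisfies \eqref{main-est}. The family $(u^\ep)$ has the same compactness properties. Each of its limit points as $\ep\to0$ is a weak solution of \eqref{HNS} satisfying \eqref{main-est}, and a diagonal extraction in $T$ gives a global one.
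\end{proof}

\section{The uniqueness for the system (HNS)}\label{sect3}

Theorem \ref{thm2} will follow from Theorem \ref{thm1} and the next proposition, in which only one of the two solutions is assumed to have a measure as its vorticity.

\begin{prop}[Uniqueness criterion]\label{prop-uniq}
Let $u,\bar u\in L^2_T(L^\infty)$ be weak solutions of \eqref{HNS} on $[0,T]$ with the same initial datum. Assume that the vorticity $\bar\om$ of $\bar u$ satisfies
\[
\sup_{t\le T}\|\bar\om(t)\|_{\TV}+\int_0^T\|\bar\om(t)\|_{\cM}^2\,dt<\infty.
\]
Then $u=\bar u$.
\end{prop}

Until the end of its proof, we take $\ep=0$ and use the notation
\begin{gather*}
(w,z)\eqdef u-\bar u,\qquad
B\eqdef u\otimes u-\bar u\otimes\bar u,\\
a\eqdef1+\|(u,\bar u)\|_{L^\infty}+\|\pa_1(u,\bar u)\|_{L^2}+\|\bar\om\|_{\cM}\ \in L^2_T.
\end{gather*}
We define $P$, $Q$ and $\phi$ by \eqref{PQ} for this matrix $B$, and set $f\eqdef w-\phi$. For a parameter $L\ge4$, let
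\begin{equation}\label{param}
p\eqdef1+\frac1L,\qquad\frac1{p^*}\eqdef\frac1p-\frac12,\qquad\eta\eqdef e^{-L}.
\end{equation}
The constants in this section \emph{do not depend on $L$}. They depend only on $\sigma$ and on upper bounds for $T$, $\|a\|_{L^2_T}$, $\|(u-\sigma,\bar u-\sigma)\|_{L^\infty_T(L^2)}$ and $\sup_t\|\bar\om(t)\|_{\TV}$.

\subsection{Estimate of $\|(\phi,z)\|_{L^p}$}

We have $2+4/L\le p^*\le4$. Hence $\|\sigma\|_{L^{p^*}}\lesssim L$, and interpolation between $L^2$ and $L^\infty$ gives $\|(u,\bar u)\|_{L^{p^*}}\lesssim La^{\frac12}$. Since $|B|\le(|u|+|\bar u|)\,|u-\bar u|$, H\"older's inequality provides the rough bounds
\begin{equation}\label{rough}
\|B\|_{L^2}\lesssim a,\qquad\|B\|_{L^\infty}\lesssim a^2,\qquad
\|B\|_{L^p}\lesssim La^{\frac12},\qquad\|\pa_1B\|_{L^p}\lesssim La^{\frac32}.
\end{equation}
In particular, Lemma \ref{lem-corr} applies to $v=u-\bar u$, with $v(0)=0$.

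\begin{prop}[$L^p$ estimate of $\phi$ and $z$]\label{prop-z}
For $t\le T$, we have
\begin{equation}\label{est-z}
\|(\phi,z)(t)\|_{L^p}^2+\frac1L\int_0^t\|(\na\phi,\pa_1z)\|_{L^p}^2\,ds
\lesssim\eta^2+L\int_0^t\|B\|_{L^p}^2\,ds<\infty.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{PQ} and \eqref{c2}, $\phi$ and $z$ are linear combinations of terms $V=\cI\pa_1\cR_{ij}B_{kl}$, while $\na\phi$ and $\pa_1z$ are linear combinations of terms $\pa_1V$. We split the Duhamel integral as $V=V_1+V_2$, where $V_1$ corresponds to $t-s\ge\eta^8$ and $V_2$ to $t-s<\eta^8$.

The integral of $\tau^{-1}$ over $\{\eta^8\le\tau\le T\}$ is $O(L)$. Hence \eqref{K3}, combined with the Cauchy--Schwarz inequality and with Young's convolution inequality respectively, gives
\[
\|V_1(t)\|_{L^p}\lesssim L^{\frac12}\|B\|_{L^2_t(L^p)},\qquad
\|\pa_1V_1\|_{L^2_t(L^p)}\lesssim L\|B\|_{L^2_t(L^p)}.
\]
In $\pa_1V_2$, we let one horizontal derivative act on $B$. Since $\|\tau^{-\frac12}\|_{L^{4/3}(0,\eta^8)}\lesssim\eta^2$, we infer from \eqref{K3} and \eqref{rough} that
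\begin{align*}
\|V_2\|_{L^\infty_T(L^p)}+\|\pa_1V_2\|_{L^2_T(L^p)}
&\lesssim\eta^2\bigl(\|B\|_{L^4_T(L^p)}+\|\pa_1B\|_{L^{4/3}_T(L^p)}\bigr)\\
&\lesssim L\eta^2\le\eta.
\end{align*}
These bounds imply \eqref{est-z}.
\end{proof}

\subsection{Estimate of $\|f\|_{L^p}$}

We introduce
\[
X\eqdef\eta+\|(f,\phi,z)\|_{L^p},\qquad J\eqdef\|(\pa_1f,\na\phi,\pa_1z)\|_{L^p}.
\]

\begin{prop}[$L^p$ estimate of $f$]\label{prop-f}
We have $X\in L^\infty_T$ and $J\in L^2_T$. Moreover, for $t\le T$,
\begin{equation}\label{est-f}
\|f(t)\|_{L^p}^2+\frac1L\int_0^t\|\pa_1f\|_{L^p}^2\,ds\lesssim\eta^2+\int_0^t\bigl(aXJ+a^2X^2\bigr)\,ds.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{c2}, \eqref{maxreg} and \eqref{rough}, we have $\phi\in L^\infty_T(L^2)\cap L^2_T(H^1)$. The same is true of $z$, because $\pa_2z=-\pa_1w$. Also, \eqref{K3} gives $\|\phi(t)\|_{L^\infty}\lesssim\int_0^t(t-s)^{-\frac12}a^2\,ds$. It follows that
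\begin{equation}\label{reg-f}
f\in L^\infty_T(L^2)\cap L^2_T(L^{p^*}),\qquad\pa_1f\in L^2_T(L^2),\qquad\|b\|_{L^1_T}\lesssim1,
\end{equation}
where $b\eqdef1+\|f\|_{L^\infty}$.

\smallskip
\noindent\textbf{$\bullet$ The equation for $f$.}
For almost every $t$, define the distribution
\[
\nu\eqdef z\,\pa_1\bar u^2+\bar u^1\pa_2z-\pa_2(z\bar u^1).
\]
If $z$ is replaced by $\rho_h*z$, this expression equals $(\rho_h*z)\bar\om$. Hence $\nu$ is the limit of these measures in the sense of distributions. By Lemma \ref{lem-MZ}, $\nu$ is a finite measure, and
\begin{equation}\label{nu}
\|\nu\|_{\TV}\le\|z\|_{L^\infty}\|\bar\om\|_{\TV}\lesssim a,\qquad
\|\nu\|_{\TV}\lesssim a\|z\|_{W^{1,p}}.
\end{equation}
Using $\pa_1w+\pa_2z=0$, we compute
\begin{align*}
\pa_1B_{11}+\pa_2B_{12}&=\dv(uw)+\pa_1(w\bar u^1)+\pa_2(z\bar u^1)\\
&=\dv(uf)+u\cdot\na\phi+(f+\phi)\pa_1\bar u^1+z\,\pa_1\bar u^2-\nu,\\
\pa_1B_{22}&=2u^2\pa_1z+2z\,\pa_1\bar u^2.
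\end{align*}
So \eqref{c1} becomes
\begin{equation}\label{eq-f}
\pa_tf+\dv(uf)-\pa_1^2f=R-f\,\pa_1\bar u^1+\nu,\qquad f(0)=0,
\end{equation}
with
\[
R\eqdef2u^2\pa_1z-u\cdot\na\phi+z\,\pa_1\bar u^2-\phi\,\pa_1\bar u^1.
\]
Each term of $R$, as well as $uf$ and $f\pa_1\bar u^1$, is the product of a function in $L^2_T(L^2)$ and a function in $L^2_T(L^{p^*})$. All of them therefore lie in $L^1_T(L^p)$.

\smallskip
\noindent\textbf{$\bullet$ The regularized estimate.}
Let $f_h\eqdef\rho_h*f$. By \eqref{eq-f} and Duhamel's formula, $f_h$ is absolutely continuous in time with values in $W^{k,p}$, for every $k$. It satisfies
\[
\pa_tf_h+u\cdot\na f_h-\pa_1^2f_h=R_h+\rho_h*\nu,
\]
where
\[
R_h\eqdef\rho_h*(R-f\pa_1\bar u^1)+\sum_{j=1}^2\bigl(\pa_j(u^jf_h)-\rho_h*\pa_j(u^jf)\bigr).
\]
The commutator with $j=1$ tends to zero in $L^1_T(L^p)$, since by \eqref{reg-f} both of its terms converge to $u^1\pa_1f+f\pa_1u^1$. The one with $j=2$ does so by Lemma \ref{lem-DL} and dominated convergence, because $\na u^2=(\pa_1u^2,-\pa_1u^1)\in L^2_T(L^2)$. Thus
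\begin{equation}\label{Rh}
R_h\longrightarrow R-f\pa_1\bar u^1\quad\text{in }L^1_T(L^p)\quad\text{as }h\to0.
\end{equation}

We test the equation for $f_h$ with $|f_h|^{p-2}f_h$. The transport term vanishes, as $u$ is bounded and solenoidal at almost every time. With $N_h\eqdef(\eta^p+\|f_h\|_{L^p}^p)^{\frac1p}$, we get
\[
N_h^{p-1}N_h'+\frac1L\int_{\{f_h\ne0\}}|f_h|^{p-2}|\pa_1f_h|^2\,dx
\le\int R_h|f_h|^{p-2}f_h\,dx+b^{\frac1L}\|\nu\|_{\TV}.
\]
H\"older's inequality and the choice \eqref{param} give
\[
\|\pa_1f_h\|_{L^p}^2\le N_h^{2-p}\int_{\{f_h\ne0\}}|f_h|^{p-2}|\pa_1f_h|^2\,dx,\qquad
N_h^{2-p}\le\eta^{-\frac1L}N_h=eN_h.
\]
After multiplication by $N_h^{2-p}$, we therefore have
\begin{equation}\label{Nh}
\frac12(N_h^2)'+\frac1L\|\pa_1f_h\|_{L^p}^2
\le N_h^{2-p}\int R_h|f_h|^{p-2}f_h\,dx+eN_h\,b^{\frac1L}\|\nu\|_{\TV}.
\end{equation}

By \eqref{nu}, the right-hand side is at most $N_h(\|R_h\|_{L^p}+Cb^{\frac12}a)$. For fixed $L$, the factor in parentheses is bounded in $L^1_T$ as $h\to0$. So $N_h$ is bounded in $L^\infty_T$, and then $\pa_1f_h$ is bounded in $L^2_T(L^p)$. Together with Proposition \ref{prop-z}, this shows that $X\in L^\infty_T$ and $J\in L^2_T$.

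In particular, $f_h(t)\to f(t)$ in $L^p$, and $|f_h|^{p-2}f_h$ converges in the dual Lebesgue space. We integrate \eqref{Nh} in time and let $h\to0$, using \eqref{Rh} and dominated convergence. With $N\eqdef(\eta^p+\|f\|_{L^p}^p)^{\frac1p}\lesssim X$, this yields
\begin{equation}\label{N}
\begin{split}
N(t)^2+\frac1L\int_0^t\|\pa_1f\|_{L^p}^2\,ds
\lesssim\eta^2&+\int_0^tN^{2-p}\Bigl|\int|f|^p\pa_1\bar u^1\,dx\Bigr|\,ds\\
&+\int_0^tX\bigl(\|R\|_{L^p}+b^{\frac1L}\|\nu\|_{\TV}\bigr)\,ds.
\end{split}
\end{equation}

\noindent\textbf{$\bullet$ The estimate of the source terms.}
An integration by parts in $x_1$ gives
\[
N^{2-p}\Bigl|\int|f|^p\pa_1\bar u^1\,dx\Bigr|
\le pN^{2-p}\|\bar u\|_{L^\infty}\|f\|_{L^p}^{p-1}\|\pa_1f\|_{L^p}\lesssim aXJ.
\]
Since $\pa_2z=-\pa_1f-\pa_1\phi$, we have $\|\na z\|_{L^p}\lesssim J$. The Sobolev inequality $\|g\|_{L^{p^*}}\lesssim\|\na g\|_{L^p}$ holds uniformly for $1\le p\le\frac54$. Hence
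\[
\|R\|_{L^p}\lesssim\|u\|_{L^\infty}J+\|\pa_1\bar u\|_{L^2}\|(\phi,z)\|_{L^{p^*}}\lesssim aJ.
\]
Finally, if $b\le\eta^{-8}$ then $b^{\frac1L}\le e^8$, and otherwise $b^{\frac1L}\le b^{\frac14}\le\eta^2b^{\frac12}$. We use the second bound in \eqref{nu} in the former case and the first bound in the latter. This gives
\[
Xb^{\frac1L}\|\nu\|_{\TV}\lesssim aX(X+J)+\eta^2b^{\frac12}aX\lesssim aXJ+a^2X^2+\eta^4b.
\]
We substitute these three estimates into \eqref{N}. As $\|b\|_{L^1_T}\lesssim1$, we obtain \eqref{est-f}.
\end{proof}

\subsection{The proof of Theorem \ref{thm2}}

\begin{proof}[Proof of Proposition \ref{prop-uniq}]
We have $\|u-\bar u\|_{L^p}\lesssim X$, and so $\|B\|_{L^p}\lesssim aX$. Adding \eqref{est-z} and \eqref{est-f}, we find
\[
X(t)^2+\frac1L\int_0^tJ^2\,ds\le C\eta^2+CL\int_0^ta^2X^2\,ds+C\int_0^taXJ\,ds.
\]
Since $CaXJ\le L^{-1}J^2+C^2La^2X^2$, there is a constant $C_0$, independent of $L$, such that
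\[
X(t)^2\le C_0e^{-2L}+C_0L\int_0^ta^2X^2\,ds.
\]
Let $T_1>0$ satisfy $C_0\int_0^{T_1}a^2\,ds\le1$. Gronwall's inequality gives $X(t)^2\le C_0e^{-L}$ on $[0,T_1]$. For every ball $\mathcal B$ and every $t\le T_1$, it follows that
\[
\|(u-\bar u)(t)\|_{L^1(\mathcal B)}\le|\mathcal B|^{\frac1{L+1}}\|(u-\bar u)(t)\|_{L^p}\lesssim|\mathcal B|^{\frac1{L+1}}e^{-\frac L2}.
\]
Letting $L\to\infty$, we get $u=\bar u$ on $[0,T_1]$.

The same constant $C_0$ works when the argument is restarted at any time where the two solutions agree. Since $[0,T]$ is a finite union of intervals on which $C_0\int a^2\,ds\le1$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We first check that $|\om_0|\in H^{-1}$ implies \eqref{Dini}. The kernel of $(1-\Delta)^{-1}$ is bounded below by $c\log^+(1/|x|)$. Thus
\begin{align*}
\int_0^1\kappa(r/2)^2\,\frac{dr}r
&\le\int_0^1(|\om_0|\otimes|\om_0|)\bigl(\{|x-y|<r\}\bigr)\,\frac{dr}r\\
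&=\iint\log^+\frac1{|x-y|}\,d|\om_0|(x)\,d|\om_0|(y)\lesssim\bigl\||\om_0|\bigr\|_{H^{-1}}^2.
\end{align*}

Now assume \eqref{Dini}. Since $\kappa$ is bounded, $\int_0^1\kappa(2^k\ell)^2\,d\ell/\ell=O(1+k)$. By \eqref{beta2} and Minkowski's inequality, $\beta\in L^2(]0,1[,d\ell/\ell)$. As $\beta$ is bounded too, we get
\[
\int_0^T\alpha(t)^2\,dt=2\int_0^{\sqrt T}\beta(\ell)^2\,\frac{d\ell}\ell<\infty.
\]
By \eqref{main-est}, the solution of Theorem \ref{thm1} then satisfies all the assumptions made on $\bar u$ in Proposition \ref{prop-uniq}. It is therefore the only weak solution in $L^2_T(L^\infty)$.

We showed in Subsection \ref{sub-exist} that $(u^\ep)$ is relatively compact in $C([0,T];L^1_{\loc})\cap L^2_T(L^2_{\loc})$, and that its limit points as $\ep\to0$ are weak solutions satisfying \eqref{main-est}. They all coincide by uniqueness, so the whole family converges.
\end{proof}

\appendix
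\section{Preliminary}

We collect three auxiliary lemmas. The first one concerns the kernels used above.

\begin{lem}\label{lem-K}
Let $t>0$, $\ep\in[0,1]$, $1\le p\le\infty$ and $i,j,k\in\{1,2\}$. With universal constants, we have
\begin{gather}
\|\na\Delta^{-1}S_\ep(t)g\|_{L^\infty}+\sqrt t\,\|\cR_{1j}S_\ep(t)g\|_{L^\infty}
\lesssim\sup_y\int\frac{|g(x)|\,dx}{\sqrt t+|x-y|},\label{K1}\\
\|\cR_{1j}S_\ep(t)g\|_{L^\infty}\lesssim t^{-\frac12}\|g\|_{\cM},\label{K2}\\
\|\pa_1^k\cR_{ij}S_\ep(t)g\|_{L^p}\lesssim t^{-\frac k2}\|g\|_{L^p},\label{K3}\\
\|\pa_1\cR_{1j}S_\ep(t)g\|_{L^\infty}\lesssim t^{-1}\|g\|_{L^2}.\label{K4}
\end{gather}
\end{lem}

\begin{proof}
Since $e^{\ep t\pa_2^2}$ is a contraction on every $L^p$, we may take $\ep=0$. We claim that the kernel $K_n=(K_n^1,K_n^2)$ of $\pa_1^n\na\Delta^{-1}e^{t\pa_1^2}$ satisfies
\begin{equation}\label{ptw}
|K_n(t,x)|\le C_n(\sqrt t+|x|)^{-1-n},\qquad n\ge0.
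\end{equation}
By scaling, it suffices to consider $t=1$. Let $\zeta=x_1+\mathrm ix_2$ with $x_2\ne0$. For a Schwartz function $\varphi$ on $\R$, put $\mathcal C\varphi(\zeta)\eqdef\int_\R\frac{\varphi(s)}{\zeta-s}\,ds$. If $\Theta$ denotes the one-dimensional heat kernel at time $1$, then
\[
K_n^1-\mathrm iK_n^2=\frac1{2\pi}\,\mathcal C\Theta^{(n)}.
\]
For $x_2>0$, we have $(\zeta-s)^{-1}=-\mathrm i\int_0^\infty e^{\mathrm i\xi(\zeta-s)}\,d\xi$, and there is a similar formula for $x_2<0$. Hence $|\mathcal C\varphi|\le\|\widehat\varphi\|_{L^1}$. The moments of $\Theta^{(n)}$ of order less than $n$ vanish, so
\[
\zeta^{n+1}\mathcal C\Theta^{(n)}(\zeta)=\mathcal C\bigl(s^{n+1}\Theta^{(n)}\bigr)(\zeta)+\int_\R s^n\Theta^{(n)}(s)\,ds.
\]
Thus both $K_n$ and $|x|^{n+1}K_n$ are bounded, which proves \eqref{ptw}.

The cases $n=0,1$ give \eqref{K1}, and the case $n=1$ gives \eqref{K2} after summation over dyadic annuli. Next, \eqref{ptw} implies $\|K_2(t)\|_{L^2}\lesssim t^{-1}$ and $\|K_{k+1}(t)\|_{L^1}\lesssim t^{-\frac k2}$. This proves \eqref{K4}, and also \eqref{K3} when $(i,j)\ne(2,2)$. The remaining case follows from $\cR_{22}=\mathrm{Id}-\cR_{11}$.
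\end{proof}

The next lemma is a consequence of the theorem of Meyers and Ziemer \cite{MZ}, which states that
\begin{equation}\label{MZ}
\int_{\R^2}|g|\,d|\mu|\le C\|\mu\|_{\cM}\|\na g\|_{L^1}
\end{equation}
for every Radon measure $\mu$ and every $g\in C_c^\infty(\R^2)$. By approximation and Fatou's lemma, \eqref{MZ} extends to continuous functions in $W^{1,1}$.

\begin{lem}\label{lem-MZ}
Let $1\le p\le2$, and let $z\in W^{1,p}(\R^2)$ be continuous. With a universal constant,
\[
\int_{\R^2}|z|\,d|\mu|\lesssim\bigl(\|\mu\|_{\TV}+\|\mu\|_{\cM}\bigr)\|z\|_{W^{1,p}}.
\]
\end{lem}

\begin{proof}
Taking $g=|z|^p$ in \eqref{MZ} gives $\int|z|^p\,d|\mu|\lesssim\|\mu\|_{\cM}\|z\|^p_{W^{1,p}}$. We conclude by H\"older's inequality with respect to $|\mu|$.
\end{proof}

The last lemma is a form of the commutator lemma of DiPerna and Lions \cite{DL}.

\begin{lem}\label{lem-DL}
Let $2\le r<\infty$ and $\frac1p=\frac12+\frac1r$. Let $v\in H^1_{\loc}(\R^2)$ with $\na v\in L^2$, and let $g\in L^r$. Then
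\[
\|\pa_j(v\,(\rho_h*g))-\rho_h*\pa_j(vg)\|_{L^p}\lesssim\|\na v\|_{L^2}\|g\|_{L^r},
\]
and the left-hand side tends to zero as $h\to0$.
\end{lem}

\begin{proof}
The commutator equals
\[
(\pa_jv)(\rho_h*g)+\int\pa_j\rho_h(y)\bigl(v-v(\cdot-y)\bigr)g(\cdot-y)\,dy,
\]
and $\|v-v(\cdot-y)\|_{L^2}\le|y|\,\|\na v\|_{L^2}$. This gives the bound. The convergence is clear for $g\in C_c^\infty$, and follows in general by density.
\end{proof}

\end{document}
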